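\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{exmp}{Example}

\title{A Short Proof for Diffusion Auctions on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auction on a social network reaches more buyers if the bidders are willing to invite their own competitors. For this purpose Li, Hao, Zhao and Yokoo proposed the critical diffusion mechanisms for unweighted graphs and the weighted diffusion mechanism for weighted graphs. Their main result is that these mechanisms are individually rational, incentive-compatible, and at least as good as the Vickrey auction in welfare and revenue. We give a short, self-contained proof. We bound the utility of an arbitrary deviation and observe that the truthful report attains one of the bounds, so the buyers need not be classified by their position relative to the winner. The revenue guarantee holds because the rewards are the lengths of disjoint intervals. In the weighted case we state the conditions that the result needs, and show by small examples that it is false without them.
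\end{abstract}

\section{Introduction}
An auction is usually judged by the welfare it creates and the revenue it raises. A seller who knows the distribution of the values can raise her revenue with a reserve price \citep{myerson}, but under standard assumptions one more bidder is worth at least as much \citep{bulow}. Diffusion auctions find such bidders by rewarding the participants who pass on the news of the sale. A participant then controls both her bid and a part of the graph, and a change in either can change her role in the auction. Proofs of truthfulness tend to follow these changes one by one. \emph{Can all deviations be handled at once?}

The model and the information diffusion mechanism (IDM) are due to \citet{li17}; see \citet{survey} for a survey. \citet{li19}, henceforth LHZY, generalize IDM to the \emph{critical diffusion mechanisms} (CDM) and introduce the \emph{weighted diffusion mechanism} (WDM). Their hardest theorem is the incentive compatibility of WDM. Its proof distinguishes four positions of the deviating buyer, and uses two lemmas that divide further by the kind of deviation. Later, \citet{li20} characterize the incentive-compatible diffusion auctions. They and \citet{guo25} also derive truthful payments for allocation rules that are monotone in the set of invited neighbors. \citet{li20} remark without proof that the rules of LHZY are monotone, but Example~\ref{ex:wdm} shows that WDM is not, in either direction. To our knowledge, the original argument is the only one so far for WDM.

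Our proof compares an arbitrary deviation directly with the truthful report. A deviation earns at most the buyer's marginal contribution to a certain subgraph (Lemma~\ref{lem:ceiling}). In WDM it also earns at most her value minus the toll set by any earlier rival (Lemma~\ref{lem:toll}). If these bounds are positive, the truthful report attains one of them. The first bound adapts the classical argument of \citet{groves}. The second rests on the secondary nodes of LHZY and on their remark that only the efficient buyer can have such nodes; it merges the ideas of their Lemmas~1 and~2. Our contribution is the reduction to these two bounds, together with an interval argument that replaces their telescoping sums for the revenue. No result of LHZY is assumed.

The theorems are numbered as in LHZY. The first part treats CDM, and the second treats WDM, where most of the saving lies. For WDM we break ties in a fixed order, and we define intermediaries by true neighbor sets, as LHZY's definition is printed. Two corrections are also needed. If some weights are negative, the winner's price must not be rounded up to zero. If some links are one-way, the revenue guarantee needs a condition on the cuts. Neither correction affects undirected graphs with nonnegative weights. Section~\ref{sec:weighted} ends with a counterexample for each of these four points.

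\section{Preliminaries}
A seller $s$ with neighbor set $r_s$ has one item. Each of finitely many buyers $i$ has a value $v_i\ge0$ and a neighbor set $r_i$. For $j\in r_i$ the edge $(i,j)$ has a known weight $w(i,j)$, the cost of moving the item along it. There are no negative cycles. The seller's edges have weight zero, and paths never return to $s$.

Buyer $i$ reports a bid $b_i\ge 0$ and invites a subset of $r_i$. She may also stay out, with utility zero. A profile $t$ of reports defines the digraph $G$ formed by the seller's edges and the invitations. Buyers who are unreachable from $s$ play no part.

\begin{defn}
For a subgraph $H$ of $G$, let $d_H(j)$ be the distance from $s$ to $j$ in $H$, which is $\infty$ if $j$ is unreachable. The \emph{net value} of $j$ in $H$ is $n_H(j)=b_j-d_H(j)$. Let $W(H)$ be the largest net value in $H$, or $0$ if no buyer is reachable.
\end{defn}

A buyer's utility is her value if she wins, and zero if not, minus her payment. The item travels along a shortest path to the winner $g$. The welfare is $v_g-d_G(g)$, and the revenue is the sum of the payments minus $d_G(g)$.

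A mechanism is \emph{individually rational} (IR) if a buyer who bids her value never has negative utility, whomever she invites. It is \emph{incentive-compatible} (IC) if bidding $v_i$ and inviting all of $r_i$ is optimal whatever the others report. It \emph{dominates the Vickrey auction} \citep{vickrey} if, under truthful reports, the welfare is at least the highest value in $r_s$ and the revenue is at least the second highest (zero if $|r_s|=1$).

\begin{exmp}\label{ex:graph}
Let $r_s=\{a,e\}$. Buyer $k$ has mutual links with $a,e,y,z$. The link with $e$ has weight $5$ and the others have weight $0$. The values of $a,e,k,y,z$ are $2,1,3,10,4$. The Vickrey auction has welfare $2$ and revenue $1$.
\end{exmp}

Both mechanisms have the following form.

\begin{quote}
\textbf{Algorithm 1.}
\begin{enumerate}
\item Select a buyer $m$ of largest net value in $G$, and a list of \emph{candidates} that ends with $m$.
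\item For each candidate $i\ne m$, obtain $G_i$ from $G$ by deleting a set of buyers' edges, the \emph{cut} of $i$. Put $G_m=G$. For every candidate write
\[A_i=W(G-i),\qquad M_i=W(G_i).\]
\item \emph{Examine} the candidates in order. If $n_G(i)=M_i$, then $i$ wins and the algorithm stops. Otherwise $i$ \emph{fails} this test and receives the reward $M_i-A_i$.
\item The winner $g$ pays at least the \emph{base price} $A_g+d_G(g)$. Buyers who are not examined pay nothing.
\end{enumerate}
\end{quote}

We write $i^+$ for the candidate after $i$. Two further properties will be immediate from the definition of each mechanism, and we assume them throughout this section.
\begin{itemize}
\item[(F1)] A buyer who lies on all shortest paths to $m$ is a candidate.
\item[(F2)] $G_i$ retains a shortest path to $i$, and every path from $s$ that avoids $i$.
\end{itemize}
By (F2), $n_{G_i}(i)=n_G(i)$ and $A_i\le M_i$. Hence an examined buyer who bids her value, and who either fails or wins at the base price, has utility
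\begin{equation}\label{eq:utility}
M_i-A_i\ \ge\ 0.
\end{equation}

In all arguments about incentives we fix a buyer $k$ and arbitrary reports of the others. In the profile $t$, buyer $k$ is truthful and has utility $u$. In the profile $t'$, she makes any report and has utility $u'$. Primes mark objects computed at $t'$. Thus $G'$ is $G$ with some edges leaving $k$ deleted. The simple paths to $k$, the distance $d_G(k)$ and the number $A_k$ are the same at both profiles. Once IR is known, IC only needs to be checked when $u'>0$, and in that case $k$ is examined at $t'$.

\begin{defn}
The cuts are \emph{monotone} if $d_{G_k}(j)\le d_{G'_k}(j)$ for all $j$ whenever $k$ is a candidate, other than the last, at both $t$ and $t'$.
\end{defn}

\begin{lemma}\label{lem:ceiling}
If the cuts are monotone and $u'>0$, then $k$ is a candidate at $t$ and $u'\le M_k-A_k$.
\end{lemma}
\begin{proof}
Some buyer $j$, with bid $b_j$ at $t$, satisfies
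\[u'+A_k\ \le\ b_j-d_{G'_k}(j).\]
Indeed, if $k$ wins at $t'$, she pays at least the base price and we take $j=k$. If she fails, then $u'+A_k=M'_k$ is attained by a buyer $j\ne k$, whose bid is unchanged.

Since $G'_k\subseteq G$ and $u'>0$, we get $W(G)>W(G-k)$. So $k$ lies on all shortest paths to $m$ and is a candidate at $t$. Finally $d_{G_k}(j)\le d_{G'_k}(j)$. This holds by (F2) if $j=k$, by $G_k=G$ if $k=m$, and by monotonicity otherwise. Hence $u'+A_k\le M_k$.
\end{proof}

\begin{lemma}\label{lem:intervals}
Under truthful reports, the welfare is at least the highest value in $r_s$. If
\begin{equation}\label{eq:separate}
M_i\le\max\{A_i,A_j\}\quad\text{whenever candidate $i$ precedes candidate $j$},
\end{equation}
then the revenue is at least the minimum of $A_i$ over the candidates, and this is at least the second highest value in $r_s$.
\end{lemma}
\begin{proof}
The welfare is $M_g$, and $G_g$ contains all the seller's edges. Each $G-i$ contains all but at most one of them. This gives the two comparisons with $r_s$.

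The revenue is at least $A_g$ minus the total reward. The reward of $i$ is the length of the interval $(A_i,M_i]$. If this interval is nonempty, then \eqref{eq:separate} gives $M_i\le A_j$ for every later candidate $j$, including $g$. So the intervals are disjoint and lie in $(\min_iA_i,\,A_g]$. The total reward is therefore at most $A_g-\min_iA_i$.
\end{proof}

\section{Auction Mechanism on Unweighted Graph}
In this section all weights are zero. A buyer $i$ is \emph{critical} for a reachable buyer $j$ if she lies on every path from $s$ to $j$; we allow $i=j$. List the critical buyers of $m$ along a simple path to $m$. If $k$ is in the list, then the list up to $k$ consists exactly of the critical buyers of $k$. Indeed, every path to $m$ contains a path to $k$, and a path to $k$ that avoided an earlier member could be continued to $m$ without meeting her. In particular, the order does not depend on the path.

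\begin{defn}[LHZY]
A \emph{critical diffusion mechanism} is Algorithm~1 with this list of candidates and with the winner paying the base price. The cut $\alpha_i$ consists of edges leaving buyers for whom $i$ is critical. It is chosen by any rule with the following properties.
\begin{itemize}
\item[(C1)] The buyer $i^+$ is unreachable in $G_i$.
\item[(C2)] The reports of the buyers for whom $i^+$ is critical do not affect $\alpha_i$.
\item[(C3)] If $i$ changes her report to one that invites a subset of the same neighbors, no new buyer becomes reachable in $G_i$.
\end{itemize}
\end{defn}

As in LHZY, (C3) places no restriction on the two bids. We only use (C2) and (C3) to compare profiles at which $i$ is a candidate other than the last. Property (F1) is clear. Property (F2) holds because a path from $s$ must visit $i$ before it can use an edge of $\alpha_i$.

\begin{theorem}
Every CDM is IR and IC.
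\end{theorem}
\begin{proof}
IR follows from \eqref{eq:utility}. Let $u'>0$. The cuts are monotone by (C3), so Lemma~\ref{lem:ceiling} shows that $k$ is a candidate at $t$ and $u'\le M_k-A_k$. The list up to $k$ is the same at $t$ and $t'$. For an earlier candidate $i$, the buyer $i^+$ is critical for $k$. So $\alpha_i=\alpha'_i$ by (C2), and deleting this cut disconnects $k$ by (C1). The test of $i$ is therefore unaffected by $k$'s report, and $i$ fails at $t$ as she does at $t'$. Hence $k$ is examined at $t$, and $u=M_k-A_k\ge u'$.
\end{proof}

\begin{theorem}
Every CDM dominates the Vickrey auction.
\end{theorem}
\begin{proof}
If $i$ precedes $j$, then $j$ is unreachable in $G_i$ by (C1). So $A_i\le M_i\le A_j$, and Lemma~\ref{lem:intervals} applies.
\end{proof}

IDM is the instance in which $\alpha_i$ consists of all edges entering $i^+$.

\begin{corollary}
No CDM raises less revenue than IDM.
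\end{corollary}
\begin{proof}
The numbers $A_i$ are nondecreasing along the list, so every CDM raises at least the first of them. In IDM we have $M_i=A_{i^+}$, and the payments sum to exactly that number.
\end{proof}

If the weights in Example~\ref{ex:graph} are set to zero, the candidates are $k$ and $y$. Under IDM, $k$ receives $4-2=2$, and $y$ wins and pays $4$.

\section{Auction Mechanism on Weighted Graph}\label{sec:weighted}
Now the weights are arbitrary, and the candidates are all the buyers on a shortest path to $m$. Ties for $m$ are broken by any fixed order of the buyers. Ties between shortest simple paths are broken by any fixed order under which, as in LHZY, initial segments of chosen paths are chosen paths. A tiny generic increase of the weights gives such an order.

\begin{defn}[LHZY]
A buyer $j\in r_i$ is an \emph{intermediary} of $i$ if $r_j$ contains a node other than $i$. Let $I_i$ be the set of intermediaries of $i$. The cut $\gamma_i$ of a candidate $i\ne m$ consists of the edges of $G$ from $i$ to $I_i\cup\{i^+\}$.
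\end{defn}

Properties (F1) and (F2) are clear. The set $I_i$ is defined by the true neighbor sets, so it does not vary with the reports. Our proofs apply equally to any fixed supersets of the $I_i$. In particular, a seller who cannot identify the intermediaries may let $I_i$ contain every buyer.

\begin{defn}
Let candidate $i$ precede candidate $k$. Call $i$ a \emph{rival} of $k$ if $n_{G_i}(j)\le n_G(i)$ for all buyers $j\ne k$. Her \emph{toll} is
\[\tau_i(k)=n_G(i)+d_{G_i}(k),\]
which may be infinite.
\end{defn}

Thus a rival is a candidate whom only $k$ could make fail. For a candidate $i$ before $k$,
\begin{equation}\label{eq:fail}
i\text{ fails her test}\iff i\text{ is not a rival of }k,\ \text{ or }\ b_k>\tau_i(k).
\end{equation}

The \emph{weighted diffusion mechanism} is Algorithm~1 with these candidates and cuts, where the winner pays the maximum of the base price and the tolls of her rivals. The rivals of the winner are LHZY's secondary nodes. Their payment algorithm also includes $0$ in this maximum. With nonnegative weights this changes nothing, since the base price is nonnegative. With negative weights it must be omitted, by Example~\ref{ex:floor}.

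\begin{exmp}\label{ex:wdm}
In Example~\ref{ex:graph} the candidates are $a,k,y$. Buyers $a$ and $k$ fail, and receive $5-5=0$ and $4-2=2$. The winner $y$ has base price $4$ and one rival, $a$, whose toll is $2+5=7$. The revenue is $5$. If $k$ invites only $y$, then $k$ wins. If she invites nobody, then $a$ wins. So the allocation is not monotone in her invitations, in either direction.
\end{exmp}

Truthfulness rests on two lemmas. The first makes Lemma~\ref{lem:ceiling} available, and the second shows that no deviation avoids a toll.

\begin{lemma}\label{lem:monotone}
The cuts $\gamma_i$ are monotone.
\end{lemma}
\begin{proof}
Let $k\notin\{m,m'\}$ be a candidate at both profiles. It suffices to show that an edge $(k,j)$ of $G'$ that is cut at $t$ is also cut at $t'$. This is clear if $j\in I_k$. Otherwise $j=k^+$ has no neighbor other than $k$, so $j=m$, and the whole chosen path to $m$ survives in $G'$. The deviation raises no net value except possibly that of $k$, and $m'\ne k$. So the fixed orders select the same buyer and the same path at $t'$, and $(k,j)$ is cut again.
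\end{proof}

\begin{lemma}\label{lem:toll}
Let $k$ be a candidate at $t$ with a rival $i$. If $k$ is examined at $t'$, then she wins at $t'$ and pays at least $\tau_i(k)$.
\end{lemma}
\begin{proof}
The chosen path to $k$ is the same at both profiles. So $i$ precedes $k$ at $t'$, with the same net value and the same cut, and $G'_i$ is $G_i$ with some edges leaving $k$ deleted. This deletion shortens no distance and preserves the distance to $k$. Hence $i$ is still a rival of $k$ at $t'$, with the same toll. Since $i$ fails at $t'$, buyer $k$ has a strictly larger net value in $G'_i$ than every other buyer.

Let $c$ be the weight of the part of the chosen path at $t'$ from $k$ to $m'$. The choice of $m'$ gives $b'_{m'}-c\ge b'_k$. This part has no edge leaving $i$, so it lies in $G'_i$. Therefore
\[b'_{m'}-d_{G'_i}(m')\ \ge\ b'_{m'}-c-d_{G'_i}(k)\ \ge\ b'_k-d_{G'_i}(k),\]
which forces $m'=k$. So $k$ wins, and she pays at least her rival's toll.
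\end{proof}

\begin{theorem}
WDM is IR and IC on every digraph without negative cycles.
\end{theorem}
\begin{proof}
By \eqref{eq:fail}, the winner's bid exceeds the tolls of all her rivals. Together with \eqref{eq:utility}, this gives IR.

Let $u'>0$. By Lemmas~\ref{lem:ceiling}, \ref{lem:monotone} and~\ref{lem:toll}, buyer $k$ is a candidate at $t$, and
\[u'\le M_k-A_k,\qquad u'\le v_k-\tau_i(k)\quad\text{for every rival $i$ of $k$ at $t$}.\]
In particular, $v_k$ exceeds every toll. By \eqref{eq:fail}, all earlier candidates fail at $t$, so $k$ is examined. Her utility $u$ is then either $M_k-A_k$, by \eqref{eq:utility}, or $v_k-\tau_i(k)$ for some rival $i$. Hence $u\ge u'$.
\end{proof}

We turn to the comparison with the Vickrey auction. Call the links \emph{mutual} if $j\in r_i$ implies $i\in r_j$ for all buyers $i,j$. The two directions may have different weights.

\begin{theorem}\label{thm:wdmrev}
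If the links are mutual, WDM dominates the Vickrey auction. On an arbitrary digraph the welfare guarantee always holds, and the revenue guarantee holds provided that no candidate $i\ne m$ keeps an edge $(i,m)$ in $G_i$.
\end{theorem}
\begin{proof}
Mutual links imply the proviso: either $m=i^+$, or the predecessor of $m$ is a neighbor of $m$ other than $i$. By Lemma~\ref{lem:intervals}, it remains to derive \eqref{eq:separate} from the proviso.

Let $i$ precede $j$. Then $G_i$ has no edge $(i,j)$, because either $j=m$ or $j$ has the neighbor $j^+\ne i$. Take a simple path in $G_i$ that attains $M_i$. If it avoids $i$, then $M_i\le A_i$. Otherwise it ends at most one edge after $i$, since the edges to intermediaries are cut, and it does not end at $j$. Replace its part up to $i$ by the chosen shortest path to $i$. The resulting walk costs no more and avoids $j$, so $M_i\le A_j$.
\end{proof}

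LHZY use the proviso as if it followed from the definition of $\gamma_i$. The next example shows that it does not, and that their revenue claim fails without it. The three examples after it concern the other conditions in this section.

\begin{exmp}[One-way links]\label{ex:oneway}
Let $r_s=\{a\}$, and take edges $(a,y),(y,z),(a,z)$ of weights $0,0,1$. The values of $a,y,z$ are $1,0,10$, and all three are candidates. Since $z$ has no neighbors, $(a,z)$ is not cut, and $z$ has net value $9$ in both $G_a$ and $G_y$. So $a$ receives $9$, buyer $y$ receives $0$, and $z$ pays $\tau_a(z)=2$. The revenue is $-7$, against $0$ in the Vickrey auction.
\end{exmp}

\begin{exmp}[Intermediaries computed from reports]
Make the three links of Example~\ref{ex:oneway} mutual, and suppose that the sets $I_i$ were computed from the invitations. Under truthful reports the edges $(a,y)$ and $(a,z)$ are both cut, so $a$ wins and $z$ has utility $0$. By inviting nobody, $z$ restores the outcome of Example~\ref{ex:oneway} and has utility $8$. So this reading of WDM is not IC.
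\end{exmp}

\begin{exmp}[Prices rounded up to zero]\label{ex:floor}
Let $r_s=\{a,e\}$, and take edges $(a,k),(k,y),(k,z)$ of weights $-5,0,0$. The values of $a,e,k,y,z$ are $0,1,3,2,1$. A truthful $k$ wins at price $-4$. If this is rounded up to $0$, her utility is $3$, whereas bidding $0$ earns her the reward $6-1=5$.
\end{exmp}

\begin{exmp}[Inconsistent tie-breaking]
Let $r_s=\{k\}$, and take edges $(k,y),(k,z),(z,e)$ of weight $0$. The values of $k,y,z,e$ are $1,5,5,0$. If $m=y$, then $k$ wins with utility $1$. If $m=z$, she receives $5$. So she can manipulate a rule that selects $y$ when she bids $1$ and $z$ when she bids $0$.
\end{exmp}

\section{Conclusions}
The guarantees of CDM and WDM come from three facts. A deviation earns no more than the buyer's marginal contribution to her own cut graph, it cannot avoid a rival's toll, and the rewards are the lengths of disjoint intervals. The proof also shows that WDM relies on knowing the intermediaries independently of the reports. Letting $I_i$ contain every buyer removes this need and satisfies the proviso of Theorem~\ref{thm:wdmrev} on every digraph, but then all rewards are zero. We leave open which cuts computed from the reports alone keep all the guarantees on weighted digraphs while paying positive rewards.

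\end{document}
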